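\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kk}{\kappa}
\newcommand{\ld}{\lambda}
\newcommand{\dd}{\partial}
\newcommand{\les}{\lesssim}
\newcommand{\ft}{\widehat}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Invariant measures for mKdV: a short proof]
{A short proof of the invariance of the Chapouto--Forlano measures for the periodic mKdV equation}
\author{Claude}
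\date{Autonomous unpublished manuscript}

\begin{abstract}
Chapouto and Forlano constructed invariant measures for the real-valued defocusing mKdV equation on the circle at every Sobolev regularity between $0$ and $1/2$. We give an elementary proof of their theorem, which takes from the theory of mKdV only its global well-posedness in $L^2$. The measures are constructed from a pointwise bound for a scalar Riccati equation. They are invariant because they are weak limits of much smoother invariant measures, reweighted by conserved quantities. In particular, the flow never has to be approximated at low regularity.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns real-valued solutions of the defocusing modified Korteweg--de Vries equation (mKdV) on $\T=\R/\Z$,
\begin{equation}\label{mkdv}
\dd_t q=-q'''+6q^2q',
\end{equation}
where primes denote derivatives in $x$. Smooth solutions conserve the mass and the Hamiltonian,
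\[
M(q)=\frac12\int_\T q^2\,dx,\qquad H(q)=\frac12\int_\T (q')^2+q^4\,dx.
\]
The flow on $L^2(\T)$ is provided by the following theorem of Kappeler and Topalov \cite{KT}; see also \cite[Theorem 1.1]{F}.

\medskip
\noindent\textbf{(WP)} \emph{Smooth data give rise to unique global smooth solutions of \eqref{mkdv}. For each $t\in\R$, the data-to-solution map extends to a continuous map $\Phi(t):L^2(\T)\to L^2(\T)$.}
\medskip

\noindent By density, the maps $\Phi(t)$ form a group and conserve $M$.

Conserved quantities give rise to invariant measures. The Gibbs measure, which corresponds to $H$, was studied by Lebowitz, Rose, and Speer \cite{LRS} and shown to be invariant by Bourgain \cite{B}. Measures attached to higher polynomial conservation laws were introduced by Zhidkov \cite{Z} for KdV; see \cite{TV} for the Benjamin--Ono equation and \cite{KNPSV} for the complex-valued mKdV. These constructions reach a discrete set of regularities. A continuum of regularities was obtained by Tzvetkov \cite{Tz} for Benjamin--Ono, and then by Chapouto and Forlano \cite{CF} for \eqref{mkdv}.

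We recall the measures of \cite{CF}, which are based on the conservation laws of \cite{KVZ,HGKV}. For $q\in L^2(\T)$ and $\kk\ge\frac12$, let $G(x,y)$ be the integral kernel of the inverse of
\[
\begin{bmatrix}\kk-\dd&q\\-q&\kk+\dd\end{bmatrix}
\quad\text{on } L^2(\R)\times L^2(\R),
\]
and let $G_0$ be this kernel for $q=0$. Put $\gamma(x)=\tr(G-G_0)(x,x)$ and $g_-(x)=(G_{21}-G_{12})(x,x)$, and define
\[
A(\kk,q)=\int_\T\frac{q\,g_-}{2+\gamma}\,dx,\qquad
A^{[\ge4]}(\kk,q)=A(\kk,q)-\sum_{\xi\in2\pi\Z}\frac{2\kk\,|\ft q(\xi)|^2}{4\kk^2+\xi^2}.
\]
Then
\begin{equation}\label{split}
\mathcal A(\kk,q):=A(\kk,q)-\tfrac12A(\tfrac\kk2,q)
=\frac1{2\kk}\sum_{\xi\in2\pi\Z}w(\xi,\kk)|\ft q(\xi)|^2+\mathcal V(\kk,q),
\end{equation}
where
\[
w(\xi,\kk)=\frac{3\kk^2\xi^2}{(\kk^2+\xi^2)(4\kk^2+\xi^2)},\qquad
\mathcal V(\kk,q)=A^{[\ge4]}(\kk,q)-\tfrac12A^{[\ge4]}(\tfrac\kk2,q).
\]
For $\frac12<s<1$, one wishes to make sense of the formal expression
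\begin{equation}\label{formal}
\exp\Big(-M(q)-\int_1^\infty\kk^{2s}\mathcal A(\kk,q)\,d\kk\Big)\,dq.
\end{equation}
The quadratic terms define a Gaussian measure $\mu_s$, namely the law of
\begin{equation}\label{gauss}
\sum_{\xi\in2\pi\Z}\frac{g_\xi\, e^{i\xi x}}{\sqrt{\ld_\infty(\xi)}},
\qquad \ld_\infty(\xi):=1+\int_1^\infty\kk^{2s-1}w(\xi,\kk)\,d\kk.
\end{equation}
Here $(g_\xi)_{\xi\ge0}$ are independent standard Gaussians, real for $\xi=0$ and complex otherwise, with $\E|g_\xi|^2=1$, and $g_{-\xi}=\overline{g_\xi}$. In the notation of \cite{CF}, $\ld_\infty=1+\mathfrak m_s^2$. The remaining terms are treated as a density. With $B_R=\{q:\|q\|_{L^2}^2\le R\}$, set
\begin{equation}\label{rho}
d\rho_{s,R}=Z_{s,R}^{-1}\,\ind_{B_R}(q)\,e^{-E(q)}\,d\mu_s,
\qquad E(q)=\int_1^\infty\kk^{2s}\mathcal V(\kk,q)\,d\kk.
\end{equation}
Our purpose is to give a short proof of the main theorem of \cite{CF}.

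\begin{theorem}[{\cite[Theorem 1.1]{CF}}]\label{THM}
Let $\frac12<s<1$ and $R>0$. Then \eqref{rho} defines a Borel probability measure on $L^2(\T)$ with the following properties.

\noindent\textup{(i)} $\rho_{s,R}$ is equivalent to the restriction of $\mu_s$ to $B_R$. In particular, $\rho_{s,R}\ll\mu_s$.

\noindent\textup{(ii)} $\rho_{s,R}$ is carried by $H^\sigma(\T)\setminus H^{s-\frac12}(\T)$ for every $\sigma<s-\frac12$, and
\[
\bigcup_{R>0}\supp\rho_{s,R}=\supp\mu_s.
\]

\noindent\textup{(iii)} For every $t\in\R$ we have $\Phi(t)_\#\rho_{s,R}=\rho_{s,R}$. Thus, for every measurable $f$,
\begin{equation}\label{inv}
\int f(\Phi(t)q)\,d\rho_{s,R}(q)=\int f(q)\,d\rho_{s,R}(q),
\end{equation}
each side being defined whenever the other is.
\end{theorem}

In \cite{CF}, the identity \eqref{inv} is written for $f\in L^1(d\mu_s)$. Such $f$ are covered, since by (i) and (iii) the functions $f$ and $f\circ\Phi(t)$ are defined $\rho_{s,R}$-almost everywhere and have the same distribution. We do not discuss the companion results of \cite{CF} for KdV and NLS.

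Let us compare the two proofs. The construction in \cite{CF} expands $A$ to sixth order, controls the terms by the Green's function estimates of \cite{FKV}, and applies the Bou\'e--Dupuis variational formula. We observe instead that $A=\int_\T qm\,dx$, where $m$ solves a Riccati equation and obeys $|m|\le(2\kk+\dd)^{-1}|q|$. This gives $|E(q)|\les\|q\|_{L^r}^4$ for some $r<4$, after which H\"older's inequality and Gaussian moments suffice.

For invariance, \cite{CF} approximates mKdV in $L^2$ by commuting flows, truncates those flows in frequency, and proves that the nonlocal energy in \eqref{formal} is almost conserved by the truncations. We keep the flow fixed and approximate the measure. We replace \eqref{formal} by
\begin{equation}\label{formalL}
\exp\Big(-\int_1^L\kk^{2s}\mathcal A(\kk,q)\,d\kk\Big)\cdot e^{-M(q)-\beta_LH_2(q)}\,dq,
\end{equation}
where $H_2$ is the polynomial conservation law following $H$, and $\beta_L\to0$ as $L\to\infty$. The second factor is a measure on Lipschitz functions, whose invariance can be checked by the energy method. The first factor is a conserved continuous function on $L^2$. Hence the product, restricted to $B_R$, is exactly invariant. It converges weakly to $\rho_{s,R}$, and invariance under a continuous map passes to weak limits.

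\begin{remark}\rm
The closest precedent for this argument is due to Oh, Quastel, and Valk\'o \cite{OQV}. They proved that KdV preserves white noise by reweighting Gibbs measures with the mass and sending the inverse temperature to zero. Our contribution is the approximation \eqref{formalL}, which together with Lemma~\ref{LEM:A} makes their scheme work for $\rho_{s,R}$.

The other tools are known. The Riccati equation, the Floquet discriminant, and the zero-curvature representation are classical \cite{AKNS,FT}; see \cite{LL} for a recent use for \eqref{mkdv}. Interpolation and Gaussian moments are used to integrate a quartic density in \cite{LPSV}. Proposition~\ref{PROP:nu} is a result of Zhidkov's type, and it is noted in \cite{KNPSV} that his ideas apply to the real-valued mKdV. We prove it in full, by the almost conservation method of \cite{Z,TV}, so that (WP) is the only result on mKdV that we quote.
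\end{remark}

Section~\ref{SEC:prelim} contains the facts we need about Gaussian series and about $A$. Parts (i) and (ii) of Theorem~\ref{THM} are proved in Section~\ref{SEC:constr}, and part (iii) in Section~\ref{SEC:inv}.

\section{Preliminaries}\label{SEC:prelim}

\subsection{Notations}

We fix $\frac12<s<1$ and $R>0$, and allow implicit constants to depend on them. Function spaces are over $\T$, and $\jb{\cdot,\cdot}$ is the inner product of $L^2$. We write $\ft q(\xi)=\int_\T e^{-i\xi x}q\,dx$ and $\jb\xi=(1+\xi^2)^{1/2}$ for $\xi\in2\pi\Z$. The symbol $\propto$ denotes equality of measures up to a positive constant factor.

Let $Y=\sum_\xi a_\xi g_\xi e^{i\xi x}$, with $a\in\ell^2$ and $a_{-\xi}=\overline{a_\xi}$. Each $Y(x)$ is a centered real Gaussian of variance $\|a\|_{\ell^2}^2$. H\"older's inequality and Fubini's theorem therefore give
\begin{equation}\label{moments}
\big(\E\|Y\|_{L^p}^k\big)^{1/k}\le\sqrt{\max(p,k)}\;\|a\|_{\ell^2},\qquad 1\le p,k<\infty.
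\end{equation}
For an even function $\ld>0$ with $\sum_\xi\ld(\xi)^{-1}<\infty$, we put
\[
X_\ld=\sum_\xi\ld(\xi)^{-1/2}g_\xi e^{i\xi x}
\]
and denote its law by $\Gamma_\ld$. Thus $\mu_s=\Gamma_{\ld_\infty}$. If $b\ge0$ is even and bounded, then
\begin{equation}\label{tilt}
\exp\Big(-\frac12\sum_\xi b(\xi)|\ft q(\xi)|^2\Big)\,d\Gamma_\ld\ \propto\ d\Gamma_{\ld+b}.
\end{equation}
Indeed, the weight is positive and factors over the independent modes $\xi\ge0$, and the identity is clear for each mode.

\subsection{Structures for mKdV}

The next lemma contains everything we use about $A$.

\begin{lemma}\label{LEM:A}
The function $A$ is continuous on $[\frac12,\infty)\times L^2$, and $A(\kk,\Phi(t)q)=A(\kk,q)$ for all $t\in\R$. Moreover,
\begin{equation}\label{A4}
|A^{[\ge4]}(\kk,q)|\les\kk^{-4+\frac4r}\|q\|_{L^r}^4\qquad\text{for } \kk\ge\tfrac12,\ \ 2\le r\le4.
\end{equation}
\end{lemma}

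\begin{proof}
\emph{Step 1: the Riccati equation.} On $\T$, the operator $(2\kk+\dd)^{-1}$ is convolution with the positive kernel $k(x)=e^{-2\kk x}/(1-e^{-2\kk})$, $0\le x<1$. Its adjoint is $(2\kk-\dd)^{-1}$.

Solutions of the scalar equation $\phi'+\kk\sinh(2\phi)=q$ satisfy, almost everywhere,
\[
|\phi|'+2\kk|\phi|\le|q|,\qquad |\phi_1-\phi_2|'+2\kk|\phi_1-\phi_2|\le0.
\]
So they exist for all $x\ge0$, and $\phi(0)\mapsto\phi(1)$ is a contraction of $\R$. Its fixed point gives a periodic solution $\phi$, and $|\phi|\le k*|q|$ by the first inequality. The periodic function $m=\tanh\phi$ then satisfies
\begin{equation}\label{ric}
m'+2\kk m=q(1-m^2),\qquad |m|<1,\qquad |m|\le k*|q|.
\end{equation}
Note that
\[
\int_\T qm\,dx=\int_\T\frac{mm'+2\kk m^2}{1-m^2}\,dx=\int_\T\frac{2\kk m^2}{1-m^2}\,dx\ge0.
\]
Reflecting $x$, we also obtain a periodic $n$ with $-n'+2\kk n=q(1-n^2)$ and $|n|<1$.

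\smallskip
\emph{Step 2: a formula for $A$.} For $x\ne y$, the columns of $G(\cdot,y)$ solve
\begin{equation}\label{ODE}
\psi'=U\psi,\qquad U=\begin{bmatrix}\kk&q\\q&-\kk\end{bmatrix}.
\end{equation}
By Step 1, two solutions of \eqref{ODE} are
\[
\psi_-=e^{\int_0^x(\kk+qm)}\begin{bmatrix}1\\m\end{bmatrix},\qquad
\psi_+=e^{-\int_0^x(\kk+qn)}\begin{bmatrix}-n\\1\end{bmatrix}.
\]
Their Wronskian $(1+mn)e^{\int_0^xq(m-n)}$ is positive and constant, so $\int_\T qn=\int_\T qm\ge0$. Hence $\psi_\pm$ decays exponentially at $\pm\infty$ and grows at $\mp\infty$. The columns of $G(\cdot,y)$ are therefore multiples of $\psi_-$ for $x<y$ and of $\psi_+$ for $x>y$. The jump condition $G(y+,y)-G(y-,y)=\diag(-1,1)$ determines them:
\[
G(y-,y)=\frac1{1+mn}\begin{bmatrix}1&-n\\m&-mn\end{bmatrix},\qquad
G(y+,y)=\frac1{1+mn}\begin{bmatrix}-mn&-n\\m&1\end{bmatrix}.
\]
Since $G_0(y-,y)=\diag(1,0)$, we read off $2+\gamma=\frac2{1+mn}$ and $g_-=\frac{m+n}{1+mn}$. Thus
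\begin{equation}\label{Aqm}
A(\kk,q)=\frac12\int_\T q(m+n)\,dx=\int_\T qm\,dx.
\end{equation}

\smallskip
\emph{Step 3: the estimate.} Insert $m=(2\kk+\dd)^{-1}(q-qm^2)$ into \eqref{Aqm}. The first term gives the quadratic part of $A$, and so
\[
A^{[\ge4]}(\kk,q)=-\int_\T q\,m^2\,(2\kk-\dd)^{-1}q\,dx.
\]
Let $r'=\frac r{r-1}\ge\frac43$. By H\"older's inequality, \eqref{ric}, and Young's inequality,
\[
|A^{[\ge4]}(\kk,q)|\le\|q\|_{L^r}\|m\|_{L^{3r'}}^2\|(2\kk-\dd)^{-1}q\|_{L^{3r'}}
\le\|k\|_{L^{3r'/4}}^3\|q\|_{L^r}^4\les\kk^{-4/r'}\|q\|_{L^r}^4.
\]
This is \eqref{A4}.

\smallskip
\emph{Step 4: continuity and conservation.} Let $\Psi(x)$ be the fundamental matrix of \eqref{ODE} with $\Psi(0)=\mathrm{Id}$. By Step 2, the eigenvalues of $\Psi(1)$ are $e^{\pm(\kk+A)}$, with $A\ge0$. Hence
\[
A(\kk,q)=\operatorname{arccosh}\big(\tfrac12\tr\Psi(1)\big)-\kk.
\]
This is continuous in $(\kk,q)$, because $\Psi(1)$ depends continuously on $U\in L^1$.

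If $q$ is a smooth solution of \eqref{mkdv}, multiplying out the matrices shows that
\[
\dd_tU=P'+[P,U],\qquad\text{where}\quad
P=(2q^2-4\kk^2)U-\begin{bmatrix}0&q''+2\kk q'\\q''-2\kk q'&0\end{bmatrix}.
\]
Thus $\dd_t\Psi-P\Psi$ solves \eqref{ODE}, and so equals $-\Psi P|_{x=0}$. At $x=1$ this reads $\dd_t\Psi(1)=[P|_{x=0},\Psi(1)]$. Therefore $\tr\Psi(1)$ and $A$ are constant in time. By continuity and (WP), $A$ is conserved for all data in $L^2$.
\end{proof}

\section{Construction of the measures}\label{SEC:constr}

Since $s<1$, we may fix $r\in(2,4)$ with $4-\frac4r>2s+1$. Then \eqref{A4} gives
\begin{equation}\label{Ebd}
\int_1^\infty\kk^{2s}|\mathcal V(\kk,q)|\,d\kk\les\|q\|_{L^r}^4.
\end{equation}
We integrate the exponential of the right-hand side, with a uniformity that will be needed in Section~\ref{SEC:inv}. The substitution $\kk=|\xi|\eta$ in \eqref{gauss} shows that, for $\xi\neq0$,
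\begin{equation}\label{lambda}
\ld_\infty(\xi)=1+|\xi|^{2s}\int_{1/|\xi|}^\infty\frac{3\eta^{2s+1}\,d\eta}{(1+\eta^2)(1+4\eta^2)}\sim\jb\xi^{2s}.
\end{equation}
In particular $\sum_\xi\ld_\infty(\xi)^{-1}<\infty$, because $s>\frac12$.

\begin{lemma}\label{LEM:exp}
For every $c>0$, we have $\displaystyle\sup_{\ld\ge\ld_\infty}\int_{B_R}\exp\big(c\|q\|_{L^r}^4\big)\,d\Gamma_\ld<\infty$.
\end{lemma}

\begin{proof}
For $p>r$, define $\theta$ by $\frac1r=\frac{1-\theta}2+\frac\theta p$. As $p\to\infty$, we have $\theta\to1-\frac2r<\frac12$. Fix a finite $p$ for which $4\theta<2$. For $q\in B_R$ and any $\delta>0$, H\"older's inequality gives
\[
c\|q\|_{L^r}^4\le cR^{2-2\theta}\|q\|_{L^p}^{4\theta}\le C_{c,\delta}+\delta\|q\|_{L^p}^2.
\]
By \eqref{moments}, $\E\|X_\ld\|_{L^p}^{2j}\le(Cj)^j$ for all $j\ge1$, with $C$ independent of $\ld\ge\ld_\infty$. Summing the exponential series, we see that $\E\exp(\delta\|X_\ld\|_{L^p}^2)$ is uniformly bounded if $\delta$ is small.
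\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM}\,\textup{(i)} and \textup{(ii)}]
By \eqref{moments} and \eqref{Ebd}, the integral defining $E$ converges absolutely $\mu_s$-almost surely. By Lemma~\ref{LEM:exp}, $Z_{s,R}=\int_{B_R}e^{-E}d\mu_s$ is finite. It is positive because $\mu_s$, being a nondegenerate Gaussian measure, charges every nonempty open subset of $L^2$. So $\rho_{s,R}$ is a probability measure whose density is almost surely positive on $B_R$. This proves (i).

It follows that $\supp\rho_{s,R}=B_R$, and these balls exhaust $L^2=\supp\mu_s$. It also follows that a set is $\mu_s$-null exactly when it is $\rho_{s,R}$-null for all $R$.

Finally, \eqref{lambda} gives $\E\|X_{\ld_\infty}\|_{H^\sigma}^2<\infty$ for $\sigma<s-\frac12$, as well as
\[
\|X_{\ld_\infty}\|_{H^{s-1/2}}^2\gtrsim\Sigma:=\sum_{j\ge1}j^{-1}|g_{2\pi j}|^2.
\]
Since $\E e^{-\Sigma}=\prod_{j\ge1}(1+j^{-1})^{-1}=0$, we have $\Sigma=\infty$ almost surely. Together with (i), this proves (ii).
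\end{proof}

\section{Invariance}\label{SEC:inv}

The polynomial conservation law that follows $M$ and $H$ is \cite{MGK}
\[
H_2(q)=\frac12\int_\T(q'')^2\,dx+W(q),\qquad W(q)=\int_\T5q^2(q')^2+q^6\,dx.
\]
The functional $W$ is nonnegative and continuous on $H^1$, and $\Gamma_{1+\beta\xi^4}$ is carried by $H^1$ for $\beta>0$. We may therefore define a probability measure by
\[
d\nu_\beta\propto e^{-\beta W}\,d\Gamma_{1+\beta\xi^4}.
\]

\begin{proposition}\label{PROP:nu}
For all $\beta>0$ and $t\in\R$, we have $\Phi(t)_\#\nu_\beta=\nu_\beta$.
\end{proposition}

We first deduce the theorem from this proposition, which is proved in Subsection~\ref{SUB:nu}.

\subsection{Proof of invariance of $\rho_{s,R}$}\label{SUB:rho}

\begin{proof}[Proof of Theorem~\ref{THM}\,\textup{(iii)}]
For $L\in\N$, let
\begin{gather*}
\beta_L=\int_L^\infty\kk^{2s-3}\,d\kk,\qquad
E_L(q)=\int_1^L\kk^{2s}\mathcal V(\kk,q)\,d\kk,\\
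\ld_L(\xi)=1+\int_1^L\kk^{2s-1}w(\xi,\kk)\,d\kk+\beta_L\xi^4.
\end{gather*}
We have $\beta_L\to0$, and $w(\xi,\kk)\le\kk^{-2}\xi^2\le\kk^{-2}\xi^4$ on $2\pi\Z$. Hence
\begin{equation}\label{dom}
\ld_L\ge\ld_\infty\qquad\text{and}\qquad\ld_L\to\ld_\infty\ \text{ pointwise}.
\end{equation}
As $0\le w\le1$, we may combine \eqref{split} and \eqref{tilt} to obtain
\[
\ind_{B_R}\exp\Big(-\int_1^L\kk^{2s}\mathcal A(\kk,q)\,d\kk\Big)\,d\nu_{\beta_L}
\ \propto\ \ind_{B_R}\,e^{-E_L-\beta_LW}\,d\Gamma_{\ld_L}.
\]
On the left, the measure $\nu_{\beta_L}$ is invariant by Proposition~\ref{PROP:nu}. The weight in front of it is conserved and bounded, by Lemma~\ref{LEM:A} with $r=2$. So both sides are finite invariant measures. Write
\[
X_L=X_{\ld_L},\qquad F_L=\ind_{B_R}(X_L)\,e^{-E_L(X_L)-\beta_LW(X_L)}.
\]
We have shown that, for every bounded continuous $f:L^2\to\R$,
\begin{equation}\label{invL}
\E\big[f(\Phi(t)X_L)\,F_L\big]=\E\big[f(X_L)\,F_L\big].
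\end{equation}

It remains to let $L\to\infty$. Put $X=X_{\ld_\infty}$. By \eqref{moments}, \eqref{dom}, and dominated convergence for series,
\begin{align*}
\E\|X_L-X\|_{L^4}&\les\big\|\ld_L^{-1/2}-\ld_\infty^{-1/2}\big\|_{\ell^2}\longrightarrow0,\\
\beta_L\,\E W(X_L)&\les\beta_L\,\E\big[\|X_L\|_{L^4}^2\|X_L'\|_{L^4}^2+\|X_L\|_{L^6}^6\big]
\les\sum_{\xi\ne0}\frac{\beta_L\xi^2}{1+\beta_L\xi^4}+\beta_L\longrightarrow0.
\end{align*}
Pass to a subsequence along which, almost surely, $X_L\to X$ in $L^4$ and $\beta_LW(X_L)\to0$.

The function $\mathcal V(\kk,\cdot)$ is continuous, and \eqref{A4} with $r=4$ gives
\[
\kk^{2s}|\mathcal V(\kk,X_L)|\les\kk^{2s-3}\sup_L\|X_L\|_{L^4}^4.
\]
So $E_L(X_L)\to E(X)$ by dominated convergence in $\kk$. Moreover $\ind_{B_R}(X_L)\to\ind_{B_R}(X)$, since $\|X_L\|_{L^2}$ tends to $\|X\|_{L^2}$ and, by \eqref{dom}, never exceeds it. Thus
\[
F_L\to\ind_{B_R}(X)\,e^{-E(X)}\quad\text{almost surely}.
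\]
The $F_L$ are uniformly integrable, since $\sup_L\E F_L^2<\infty$ by \eqref{Ebd}, Lemma~\ref{LEM:exp}, and $W\ge0$. As $f$ and $f\circ\Phi(t)$ are bounded and continuous on $L^2$, we can pass to the limit in \eqref{invL}. This gives \eqref{inv} for all bounded continuous $f$, and hence $\Phi(t)_\#\rho_{s,R}=\rho_{s,R}$.
\end{proof}

\begin{remark}\rm
The same proof works with $H$, $\xi^2$, and $\frac12\int_\T q^4$ in place of $H_2$, $\xi^4$, and $W$. Then $\nu_\beta$ is the Gibbs measure at inverse temperature $\beta$. A reader who takes the invariance of Gibbs measures \cite{B,FKV} as known may therefore stop here. We chose $H_2$ because its measure is smooth enough to be treated from scratch.
\end{remark}

\subsection{Proof of Proposition~\ref{PROP:nu}}\label{SUB:nu}

Let $\pi_N$ be the projection onto the space $\mathcal P_N$ of real trigonometric polynomials with frequencies $|\xi|\le2\pi N$. On $\mathcal P_N$, consider the equation
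\begin{equation}\label{gal}
\dd_tu=-u'''+2(u^3)'-e_N(u),\qquad e_N(u):=2(1-\pi_N)(u^3)'.
\end{equation}
The right-hand side is the constant skew-symmetric operator $\dd$ applied to the gradient of $H|_{\mathcal P_N}$. So it is divergence free and conserves $H$. It is also orthogonal to $u$, and thus conserves $M$. Hence \eqref{gal} has a global flow $\Phi_N(t)$, which preserves Lebesgue measure on $\mathcal P_N$.

We measure the size of $u$ by
\[
S(u)=1+\|(1-\dd^2)^{5/8}u\|_{L^8}.
\]
By Sobolev embedding and the algebra property of $H^{5/4}$,
\begin{equation}\label{S}
\|u\|_{L^\infty}+\|u'\|_{L^\infty}\les S(u),\qquad
\|e_N(u)\|_{L^2}\les N^{-1/4}\|u^3\|_{H^{5/4}}\les N^{-1/4}S(u)^3.
\end{equation}

\begin{lemma}\label{LEM:gal}
Let $u_0\in\mathcal P_N$, $u(t)=\Phi_N(t)u_0$, and $I(t)=\int_0^tS(u(\tau))^8\,d\tau$. There is an absolute constant $C_0$ such that, for $t\ge0$,
\[
|H_2(u(t))-H_2(u_0)|+\|u(t)-\Phi(t)u_0\|_{L^2}\le N^{-1/4}e^{C_0I(t)}.
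\]
\end{lemma}

\begin{proof}
The $L^2$-gradient of $H_2$ is
\[
\nabla H_2(u)=u''''-\tfrac{10}3(u^3)''+10u(u')^2+6u^5.
\]
It is orthogonal to the mKdV vector field, as one sees by integrating by parts:
\begin{align*}
\jb{\nabla H_2(u),-u'''+2(u^3)'}
&=\int_\T\big(4u^2u''-2u(u')^2-6u^5\big)u'''+60u^3(u')^3\,dx\\
&=\int_\T\Big(2u^2(u'')^2-2u(u')^2u''+\tfrac12(u')^4-6u^5u''+15u^4(u')^2\Big)'dx=0.
\end{align*}
The error $e_N(u)$ is orthogonal to $u''''\in\mathcal P_N$. It is also orthogonal to $(u^3)''$, since $\jb{(u^3)'',e_N}=\frac12\jb{e_N',e_N}=0$. Therefore, by \eqref{S},
\[
\Big|\frac d{dt}H_2(u)\Big|=\big|\jb{10u(u')^2+6u^5,e_N(u)}\big|\les N^{-1/4}S(u)^8,
\]
and so $|H_2(u(t))-H_2(u_0)|\les N^{-1/4}I(t)$.

Next, let $v(t)=\Phi(t)u_0$, which is smooth. Both flows conserve $M+H$, so at each time
\[
\|v\|_{L^\infty}^2\les(M+H)(v)=(M+H)(u)\les S(u)^4.
\]
The difference $h=u-v$ vanishes at $t=0$ and solves
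\[
\dd_th=-h'''+2(3u^2h-3uh^2+h^3)'-e_N(u).
\]
Pairing with $h$ and integrating by parts, we find
\[
\frac12\frac d{dt}\|h\|_{L^2}^2=\int_\T u'(4u+2v)h^2\,dx-\jb{e_N(u),h}
\les S(u)^3\big(\|h\|_{L^2}^2+N^{-1/2}\big).
\]
Gronwall's inequality gives $\|h(t)\|_{L^2}^2\le N^{-1/2}e^{CI(t)}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PROP:nu}]
By the group property, we may assume $t>0$. Constants may now depend on $\beta$ and $t$. Let $\nu^N$ be the probability measure on $\mathcal P_N$ proportional to $e^{-M(u)-\beta H_2(u)}du$. With $Y=X_{1+\beta\xi^4}$, we have
\[
\int F\,d\nu^N=\frac{\E\big[F(\pi_NY)\,e^{-\beta W(\pi_NY)}\big]}{\E\big[e^{-\beta W(\pi_NY)}\big]}.
\]
Almost surely $\pi_NY\to Y$ in $H^1$. By bounded convergence, the denominator has a positive limit, and $\nu^N\to\nu_\beta$ weakly as measures on $L^2$. Since $\sum_\xi\jb\xi^{5/2}(1+\beta\xi^4)^{-1}<\infty$, \eqref{moments} also gives
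\begin{equation}\label{Smom}
\sup_N\int S^8\,d\nu^N<\infty.
\end{equation}

For $N\ge2$ and $\tau\ge0$, define
\[
\Lambda_N=\frac{\log N}{8C_0},\qquad \Omega_\tau=\{u_0\in\mathcal P_N: I(\tau)\le\Lambda_N\}.
\]
On $\Omega_\tau$, both errors in Lemma~\ref{LEM:gal} at time $\tau$ are at most $N^{-1/8}$. As $\Phi_N(\tau)$ preserves $M$ and Lebesgue measure, a change of variables gives
\begin{equation}\label{cov}
\int_{\Omega_\tau}F(\Phi_N(\tau)u_0)\,d\nu^N(u_0)\le e^{\beta N^{-1/8}}\int F\,d\nu^N
\qquad\text{for all Borel } F\ge0.
\end{equation}

We use \eqref{cov} twice. First, observe that
\[
\min(I(t),\Lambda_N)=\int_0^t\ind_{\Omega_\tau}(u_0)\,S(\Phi_N(\tau)u_0)^8\,d\tau.
\]
Integrating in $u_0$, and applying \eqref{cov} with $F=S^8$ and then \eqref{Smom}, we obtain $\Lambda_N\,\nu^N(\Omega_t^c)\les1$. Hence $\nu^N(\Omega_t^c)\to0$.

Second, let $f:L^2\to[0,1]$ be Lipschitz. By Lemma~\ref{LEM:gal} and \eqref{cov} with $F=f$,
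\[
\int f\circ\Phi(t)\,d\nu^N\le\nu^N(\Omega_t^c)+\operatorname{Lip}(f)\,N^{-1/8}+e^{\beta N^{-1/8}}\int f\,d\nu^N.
\]
Since $f\circ\Phi(t)$ is bounded and continuous, letting $N\to\infty$ gives $\int f\circ\Phi(t)\,d\nu_\beta\le\int f\,d\nu_\beta$. The same inequality for $1-f$ shows that equality holds. Bounded Lipschitz functions determine Borel probability measures, so $\Phi(t)_\#\nu_\beta=\nu_\beta$.
\end{proof}

\end{document}
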